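\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption S}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\msc}{m_{\mathrm{sc}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{The logarithmic law of sparse random determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A_n$ be an $n\times n$ matrix with independent Bernoulli$(p)$ entries, where $p=p_n\le 1/2$. Its determinant vanishes with high probability if $np-\log n\to-\infty$. We prove that it is asymptotically log-normal in the whole remaining range. If $np\ge\log n-O(1)$, then, given that $A_n$ has no zero row or column,
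\[
\frac{\log|\det A_n|-b_n}{\sqrt{\frac12\log n+\frac1{4p}}}\stackrel{d}{\longrightarrow}N(0,1)
\]
for a deterministic sequence $b_n$. For the adjacency matrix of the Erd\H{o}s--R\'enyi graph we obtain a logarithmic law with variance $1/(2p)$, from the same threshold up to $p=n^{-\eps}$. For sparse matrices of both kinds, $\log|\det A_n|$ is asymptotically an affine function of the number of ones.
\end{abstract}

\section{Introduction}

Let $A_n=(a_{ij})_{n,n}$ be a random zero--one matrix of one of the following two kinds.
\begin{itemize}
\item[(B)] The entries are independent and $\P\{a_{ij}=1\}=p$.
\item[(U)] $A_n$ is the adjacency matrix of the Erd\H{o}s--R\'enyi graph $G(n,p)$.
\end{itemize}
The parameter $p=p_n\le1/2$ may tend to zero. Our aim is to find the limiting distribution of $\log|\det A_n|$ for matrices as sparse as the question allows.

For dense matrices the problem has a long history. If $X_n$ has independent standard Gaussian entries, then $\det X_n^2$ is a product of independent $\chi^2$ variables (Goodman \cite{Go}), and so
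\begin{equation}\label{girko}
\frac{\log|\det X_n|-\frac12\log(n-1)!}{\sqrt{\frac12\log n}}\stackrel{d}{\longrightarrow}N(0,1).
\end{equation}
Girko \cite{Gi} proposed his method of perpendiculars to extend this ``logarithmic law'' to other centred entries of variance one. Nguyen and Vu \cite{NV} proved it for subexponential entries, and Bao, Pan and Zhou \cite{BPZ} for entries with bounded fourth moments. Recently Liu, Shao, Shi and Xu \cite{LSSX} went beyond the fourth moment and showed that the classical normalization eventually has to be modified. For Wigner matrices see Tao and Vu \cite{TV} and Bourgade and Mody \cite{BM}. A standardized Bernoulli variable has a fourth moment of order $1/p$, which in this paper may be as large as $n/\log n$.

For sparse matrices it is well understood when the determinant is nonzero. Let $\Omega_n$ be the event that $A_n$ has no zero row or column. Its probability tends to $1$ if $np-\log n\to\infty$ and to $0$ if $np-\log n\to-\infty$. Costello and Vu \cite{CV} showed that $G(n,p)$ is nonsingular for $np\ge(1+\eps)\log n$. Basak and Rudelson \cite{BR} showed, in both models, that $\Omega_n$ is the only obstruction at the threshold, and they bounded the least singular value. Estimates for sparse determinants with error $o(n)$ in the logarithm underlie the sparse circular law of Rudelson and Tikhomirov \cite{RT}.

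It is also known that the number of edges drives the fluctuations of several other quantities. Examples are the number of spanning trees of fairly dense graphs (Janson \cite{Ja}), regular linear eigenvalue statistics (Shcherbina and Tirozzi \cite{ST}), and individual eigenvalues for $np\ge n^\eps$ (He \cite{He}). The logarithm is singular in the middle of the spectrum, and to our knowledge no limit law for $\log|\det A_n|$ has been obtained near the threshold in either model.

In this paper we prove such a law. Our main results are the following.

\begin{theorem}\label{thmB}
In model \textup{(B)}, suppose that $np\ge\log n-O(1)$ and $p\le1/2$. There is a deterministic sequence
\begin{equation}\label{bn}
b_n=\frac n2\bigl(\log(np(1-p))-1+o(1)\bigr)
\end{equation}
such that, conditionally on $\Omega_n$,
\[
\frac{\log|\det A_n|-b_n}{\sqrt{\frac12\log n+\frac1{4p}}}\stackrel{d}{\longrightarrow}N(0,1).
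\]
If $p\ge n^{-1/100}$, one may take $b_n=\frac12\log\bigl(n!\,p^n(1-p)^n\bigr)-\frac1{4p}$.
\end{theorem}

\begin{theorem}\label{thmU}
In model \textup{(U)}, suppose that $np\ge\log n-O(1)$ and $p\le n^{-c}$ for some fixed $c>0$. There is a deterministic sequence $b_n$ satisfying \eqref{bn} such that, conditionally on $\Omega_n$,
\[
\sqrt{2p}\,\bigl(\log|\det A_n|-b_n\bigr)\stackrel{d}{\longrightarrow}N(0,1).
\]
\end{theorem}

The next theorem identifies the source of the fluctuation in the sparse range.

\begin{theorem}\label{thmL}
In either model, suppose that $np\ge\log n-O(1)$ and $p\le n^{-c}$ for some fixed $c>0$. Let $T_n=\sum_{i,j}a_{ij}$. There is a deterministic sequence $b_n$ satisfying \eqref{bn} such that, on $\Omega_n$,
\[
\log|\det A_n|=b_n+\frac{T_n-\E T_n}{2np(1-p)}+o_{\P}(p^{-1/2}).
\]
\end{theorem}

\begin{remark}
The lower bound on $p$ is optimal, since below it $\det A_n=0$ with high probability. The conditioning can be dropped when $np-\log n\to\infty$. Theorem \ref{thmB} thus covers all densities $p\le1/2$, and it shows that Girko's variance $\frac12\log n$ is overtaken when $p$ is of order $1/\log n$. In the sparse range $b_n$ is given by the expectation \eqref{center}, not in closed form; it may be replaced by a median. Model (U) with $p=n^{-o(1)}$ is not treated here.
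\end{remark}

Section 2 describes the method and reduces the theorems to five statements. These are proved in Sections 3--6, with the help of two lemmas whose proofs are in the Appendix.

The letters $C,c$ denote positive constants that do not depend on $n$ and may change between occurrences. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_r$ for the $L^r$ norm of a random variable. All inequalities are meant for large $n$.

\section{The method of regularization}

It is convenient to treat both models as graphs. In model (U) let $\Gamma=G(n,p)$ and $N=n$. In model (B) let $\Gamma$ be the bipartite graph on $N=2n$ vertices with biadjacency matrix $A_n$. Let $M$ be the adjacency matrix of $\Gamma$ and $e(\Gamma)$ its number of edges. Then $|\det M|=|\det A_n|^{N/n}$, and $\Omega_n$ is the event that $\Gamma$ has no isolated vertex. We denote by $J_v$ the set of possible neighbours of a vertex $v$, so that $|J_v|\in\{n-1,n\}$.

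We need the following consequence of Theorem 1.1 of Basak and Rudelson \cite{BR}. Their bound is of the stronger form $n^{-1+o(1)}$.

\begin{proposition}\label{BR}
In either model, if $np\ge\log n-O(1)$ and $p\le1/2$, then the least singular value of $A_n$ satisfies
\[
\P\bigl(\Omega_n\cap\{s_{\min}(A_n)\le n^{-2}\}\bigr)\longrightarrow0.
\]
\end{proposition}

Except in Section 6, we work under the following assumption.

\begin{assumption}
We have $np\ge\log n-O(1)$, and $p\le n^{-4\eps}$ for a fixed $\eps\in(0,1/100]$.
\end{assumption}

Put
\[
q=p(1-p),\qquad d=nq,\qquad W=d^{-1/2}(M-\E M).
\]
Note that $d\ge(1-o(1))\log n$. Let $E_0=p/\sqrt d$ in model (U) and $E_0=0$ in model (B). Then $E_0\to0$ and
\begin{equation}\label{rank}
d^{-1/2}M=W-E_0I+R,\qquad\operatorname{rank}R\le2 .
\end{equation}
For $\eta>0$ we set $z=E_0+i\eta$ and
\[
G=(W-z)^{-1},\qquad m=\frac1N\tr G,\qquad F(\eta)=\log|\det(W-z)| ,
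\]
so that $F'(\eta)=N\Im m$. Let $\msc=\msc(z)$ be the solution of $\msc=-1/(z+\msc)$ with positive imaginary part. For $\eta\le2$ it satisfies $|\msc|\le1$ and $\Im\msc\ge2/5$.

Let us explain why we regularize. In Girko's method the logarithm of each perpendicular has a random conditional bias of order $1/d$. These biases add up to order $n/d$, which is the square of the fluctuation that we want to see. Resampling rows does not help directly either, since one row changes $\log|\det A_n|$ by an amount of order one. For $\eta\gg d/n$, however, the edges at a vertex turn out to affect $F(\eta)$ essentially only through their number.

The price is that, for small $d$, the resolvent must be controlled at $\eta\ll n^{-1/2}$. There a vertex of low degree can make a diagonal entry as large as $1/\eta$. We therefore give up bounds that hold at all vertices simultaneously, and use probabilities that are small in terms of $d$ rather than $n$. We write $X\prec Y$ if, for all fixed $\delta,K>0$,
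\[
\P\{|X|>d^\delta Y\}\le d^{-K},
\]
uniformly in $\eta$ and in the vertices on which $X$ and $Y$ depend. A union of $O(\log n)$ exceptional events is always allowed. A union over all vertices is allowed only when $d\ge n^c$.

We use the scales
\[
\eta_*=n^{-1+\eps},\qquad \eta_0=d\eta_*,\qquad
\eta_1=\begin{cases}\eta_0,&d\le n^{1/4},\\ \eta_*,&d>n^{1/4}.\end{cases}
\]
Observe that $\eta_0\le n^{-3\eps}$. We also put $\Psi=d^{-1/2}+(n\eta)^{-1/2}$, which is at most $2d^{-\eps/2}$ for $\eta\ge\eta_*$. The proof consists of five steps.

\begin{itemize}
\item[(i)] For $\eta\in[\eta_*,2]$ and every vertex $v$,
\[
|G_{vv}-\msc|+\frac1N\sum_j|G_{jj}-\msc|\prec\Psi .
\]
\item[(ii)] We have $\Var\{F(\eta_0)-e(\Gamma)/d\}=o(1/p)$ and $\E F(\eta_0)=(-\frac12+o(1))N$.
\item[(iii)] We have
\[
\E\Bigl|F(\eta_0)-F(\eta_1)-N\int_{\eta_1}^{\eta_0}\Im\msc\,\mathrm d\eta\Bigr|=o(p^{-1/2}).
\]
\item[(iv)] On $\Omega_n$ we have $\log|\det(d^{-1/2}M)|=F(\eta_1)+o_\P(p^{-1/2})$.
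\item[(v)] Theorem \ref{thmB} holds, with the explicit $b_n$, when $n^{-1/100}\le p\le1/2$.
\end{itemize}

Let us deduce the theorems. Since $(n/N)e(\Gamma)=T_n/2$, statements (ii)--(iv) give Theorem \ref{thmL} with
\begin{equation}\label{center}
b_n=\frac n2\log d+\frac nN\,\E F(\eta_0)-n\int_{\eta_1}^{\eta_0}\Im\msc\,\mathrm d\eta .
\end{equation}
The variable $T_n/(2d)$ is asymptotically normal. Its variance is $(1+o(1))/(4p)$ in model (B) and $(1+o(1))/(2p)$ in model (U).

This remains true conditionally on $\Omega_n$. Passing to subsequences, we may assume that $np-\log n\to a\in(-\infty,\infty]$, and only finite $a$ needs an argument. By the classical Poisson limit for isolated vertices, $\P(\Omega_n)\to\exp(-(N/n)e^{-a})>0$. The same limit holds with $p(1\pm n^{-1/4})$ in place of $p$. As $\P\{\Omega_n\mid e(\Gamma)=k\}$ increases with $k$ and does not depend on $p$, it tends to this limit uniformly for $|k-\E e(\Gamma)|\le n^{2/3}$. Hence $\Omega_n$ and $T_n$ are asymptotically independent.

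This proves Theorem \ref{thmU}. It also proves Theorem \ref{thmB} for $p\le n^{-1/100}$, where $\log n=o(1/p)$. The remaining range is (v), and a general sequence $p_n$ is handled by splitting it into two subsequences.

\section{A local law at the origin: Proof of (i)}

Local laws for model (U) are due to Erd\H os, Knowles, Yau and Yin \cite{EKYY}, to He, Knowles and Marcozzi \cite{HKM} for $np\ge C\log n$, and to Alt, Ducatez and Knowles \cite{ADK} in the critical range. We need a version that includes model (B) and bounds the exceptional entries in expectation. The descent through dyadic scales below is standard, see \cite{BK}. The additional ingredient is Lemma \ref{smallball}.

For a set $T$ of vertices, let $G^{(T)}$ be the resolvent of the matrix $W^{(T)}$ obtained by deleting the rows and columns in $T$. We recall the following identities, which also hold for minors:
\begin{gather}
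\frac1{G_{vv}}=\frac{\det(W-z)}{\det(W^{(v)}-z)}=-z-S_v,\qquad S_v=\sum_{j,k\in J_v}W_{vj}G^{(v)}_{jk}W_{vk},\label{schur}\\
G_{jk}=G^{(v)}_{jk}+\frac{G_{jv}G_{vk}}{G_{vv}},\qquad G_{vj}=-G_{vv}\sum_{k\in J_v}W_{vk}G^{(v)}_{kj}\qquad(j,k\ne v),\label{minor}\\
\sum_k|G_{jk}|^2=\frac{\Im G_{jj}}\eta .\label{ward}
\end{gather}
They imply
\begin{equation}\label{stable}
\sum_{j\ne v}|G_{jj}-G_{jj}^{(v)}|\le\frac1\eta,\qquad G_{jk}^2=G_{kk}\bigl(G_{jj}-G^{(k)}_{jj}\bigr)\quad(j\neq k).
\end{equation}
Moreover, $\Im G_{jj}/\eta$ is a decreasing function of $\eta$.

Let $\E_v$ and $\P_v$ refer to the edges at $v$, the other edges being fixed. Since $W_{vj}^2-1/n=(1-2p)d^{-1/2}W_{vj}$ for $j\in J_v$, we can write $S_v=m_v+U_v+V_v$, where
\[
m_v=\frac1n\sum_{j\in J_v}G^{(v)}_{jj},\qquad
U_v=\frac{1-2p}{\sqrt d}\sum_{j\in J_v}W_{vj}G^{(v)}_{jj},\qquad
V_v=\sum_{j\ne k}W_{vj}G^{(v)}_{jk}W_{vk}.
\]
In model (B) the two diagonal blocks of $G$ have the same trace, because $A_n$ is square. Thus \eqref{stable} gives, in both models,
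\begin{equation}\label{mv}
|m_v-m|\le\frac2{n\eta}.
\end{equation}

Put $\kappa=\eps/24$. For $\eta<1$ let $\mathcal W_\eta$ be the event that at most $\kappa n$ vertices satisfy $\Im G_{jj}<1/6$. For $\eta\in[1,2]$ let $\mathcal W_\eta$ be the sure event. We first show that $\mathcal W_\eta$ forces the diagonal entries to be essentially bounded. This rests on the following lemma, proved in Appendix A.

\begin{lemma}\label{smallball}
Let $x=(x_j)_{j\in J}$ have independent centred Bernoulli$(p)$ coordinates. Let $Q$ be a deterministic real nonnegative definite matrix with $\|Q\|\le1/\eta$. For $t>0$ put $\theta(t)=\frac1n\sum_{j\in J}(1-e^{-Q_{jj}/t})$. Then
\[
\P\{x^TQx\le t\}\le5\exp\bigl(-(1-\kappa)^2d\,\theta(t)\bigr)+5\exp\bigl(-\kappa^2n\eta\,t\,\theta(t)/4\bigr).
\]
\end{lemma}

For small $t$ the first term is close to $e^{-d}$, the probability that a vertex is isolated. This is what lets us reach the threshold.

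\begin{lemma}\label{apriori}
Fix $\delta\in(0,1)$ and $K>0$. For $\eta\in[\eta_*,2]$, $|T|\le2$ and $v\notin T$,
\[
\E\Bigl[|G^{(T)}_{vv}|\,;\ \mathcal W_\eta\cap\{|G^{(T)}_{vv}|>d^\delta\}\Bigr]\le d^{-K}.
\]
\end{lemma}

\begin{proof}
For $\eta\ge1$ the event is empty, so let $\eta<1$. Let $Q$ be the restriction of $\Im G^{(T\cup\{v\})}$ to $J=J_v\setminus T$, and let $x_j=\sqrt d\,W_{vj}$. Then $Q$ is nonnegative definite, independent of $x$, and $\|Q\|\le1/\eta$. By \eqref{schur},
\[
|G^{(T)}_{vv}|\le\frac d{x^TQx}.
\]
By \eqref{stable}, on $\mathcal W_\eta$ at most $\kappa n+36/\eta$ indices $j\in J$ have $Q_{jj}<1/12$. So $\mathcal W_\eta$ is contained in the event that $Q_{jj}\ge1/12$ for at least $(1-2\kappa)n$ indices. This event depends only on $Q$, and on it $\theta(t)\ge(1-2\kappa)(1-e^{-1/(12t)})$.

Define $t_0$ by $e^{-1/(12t_0)}=\kappa$. Then $(1-\kappa)^2\theta(t_0)\ge1-\eps/4$, and $t\theta(t)\ge c$ for $t\ge t_0$. Lemma \ref{smallball} with $t=d^{1-\delta}$ and with $t=t_0$ gives
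\begin{align*}
\P\{\mathcal W_\eta,\ |G^{(T)}_{vv}|>d^\delta\}&\le5e^{-cd^\delta}+5e^{-cn^\eps},\\
\P\{\mathcal W_\eta,\ |G^{(T)}_{vv}|>d/t_0\}&\le5e^{-(1-\eps/4)d}+5e^{-cn^\eps}.
\end{align*}
The expectation in the lemma is at most $d/t_0$ times the first probability plus $1/\eta$ times the second. Since $1/\eta\le n^{1-\eps}\le e^{(1-\eps/2)d}$, both terms are smaller than any power of $1/d$.
\end{proof}

Next we show that $S_v$ is concentrated. We use the following deviation lemma, which is of the type found in \cite{EKYY,HKM} and is proved in Appendix B.

\begin{lemma}\label{deviation}
Let $X_j$, $j\in J$, be independent centred real variables, where $|J|\le n$, $\E X_j^2=1/n$ and $|X_j|\le d^{-1/2}$. For a deterministic complex vector $b$ put
\[
[b]=\Bigl(\frac1n\sum_j|b_j|^2\Bigr)^{1/2}+\frac{\max_j|b_j|}{\sqrt d}.
\]
Let $B$ be a deterministic complex symmetric matrix with rows $B_j$. Then, for every $r\ge2$,
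\[
\Bigl\|\sum_jb_jX_j\Bigr\|_r\le C_r[b],\qquad
\Bigl\|\sum_{j\ne k}B_{jk}X_jX_k\Bigr\|_r\le C_r\max_j[B_j].
\]
\end{lemma}

\begin{lemma}\label{conc}
For $\eta\in[\eta_*,2]$ we have $\one_{\mathcal W_\eta}|S_v-m|\prec\Psi$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,\eps)$ and $K\ge10$. Write $G^{(v)}_{jj}=g_j+g_j'$, where $g_j=G^{(v)}_{jj}\one_{\{|G^{(v)}_{jj}|\le d^\delta\}}$. Let
\[
\mathcal G_v=\Bigl\{\frac1n\sum_{j\in J_v}|g_j'|\le d^{-K-1}\Bigr\}.
\]
This event does not depend on the edges at $v$. By Lemma \ref{apriori} and Markov's inequality, $\P(\mathcal W_\eta\setminus\mathcal G_v)\le d^{-K}$. We work on $\mathcal G_v$.

Since $\E|W_{vj}|=2q/\sqrt d$, Markov's inequality gives
\begin{equation}\label{excess}
\P_v\Bigl\{\Bigl|\frac1{\sqrt d}\sum_jW_{vj}g_j'\Bigr|>\frac1d\Bigr\}\le2d^{-K}.
\end{equation}
By Lemma \ref{deviation}, $d^{-1/2}\sum_jW_{vj}g_j$ has conditional $L^r$ norm at most $C_rd^{\delta-1/2}$ for every $r$. Hence $|U_v|\le d^{2\delta}\Psi$ outside an event of probability $O(d^{-K})$.

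For the off-diagonal part, \eqref{ward} gives
\begin{equation}\label{offdiag}
\E_v|V_v|^2\le\frac2{n^2}\sum_{j,k\in J_v}|G^{(v)}_{jk}|^2\le\frac{4d^\delta}{n\eta}.
\end{equation}
If $d^{K+2}\le n^\eps$, then Chebyshev's inequality yields $\P_v\{|V_v|>d^{-1/2}\}\le4d^{-K}$.

If $d^{K+2}>n^\eps$, a union bound over pairs of vertices is allowed. Lemma \ref{apriori} and the second identity in \eqref{stable} then show that, on $\mathcal W_\eta$ and outside an event of probability $d^{-K}$, all entries of $G^{(v)}$ are bounded by $2d^\delta$. This property does not depend on the edges at $v$. When it holds, Lemma \ref{deviation} and \eqref{ward} bound the conditional $L^r$ norm of $V_v$ by $C_rd^\delta\Psi$.

In both cases $|V_v|\le d^{2\delta}\Psi$ on $\mathcal W_\eta$, outside an event of probability $O(d^{-K})$. As $\delta$ and $K$ are arbitrary, the lemma follows from \eqref{mv}.
\end{proof}

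Now we can prove (i). On $\mathcal W_\eta$ we have $\Im(z+m)\ge c$. Put $\rho_v=|G_{vv}+1/(z+m)|$. By \eqref{schur} and Lemma \ref{conc}, $\one_{\mathcal W_\eta}\rho_v\prec\Psi$.

This bound can be averaged over $v$. Indeed, $\rho_v\le|G_{vv}|+C$ on $\mathcal W_\eta$, so Lemma \ref{apriori} gives
\[
\E\bigl[\rho_v\,;\ \mathcal W_\eta\cap\{\rho_v>d^\delta\Psi\}\bigr]\le(d^\delta+C)\,\P\{\mathcal W_\eta,\ \rho_v>d^\delta\Psi\}+d^{-K}.
\]
The left side is therefore smaller than any power of $1/d$. By Markov's inequality, $\one_{\mathcal W_\eta}N^{-1}\sum_v\rho_v\prec\Psi$.

Next, $m^2+zm+1=(m-\msc)(m-1/\msc)$. Here $|m-1/\msc|\ge2/5$, because $\Im m>0$ and $\Im(1/\msc)\le-2/5$. Also $|z+m|\le|m-1/\msc|+1$. It follows that
\begin{equation}\label{stability}
|m-\msc|\le4\Bigl|m+\frac1{z+m}\Bigr|\le\frac4N\sum_v\rho_v .
\end{equation}
On $\mathcal W_\eta$ we have $|G_{vv}-\msc|\le\rho_v+C|m-\msc|$. Thus (i) holds on $\mathcal W_\eta$.

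It remains to remove this event. Let $\eta\in[\eta_*,1)$. By what we have just proved, on $\mathcal W_{2\eta}$ and outside an event of probability $d^{-K}$, all but $\kappa n$ vertices satisfy $\Im G_{jj}\ge1/3$ at the scale $2\eta$. Since $\Im G_{jj}/\eta$ is decreasing, they satisfy $\Im G_{jj}\ge1/6$ at the scale $\eta$. Hence $\P(\mathcal W_{2\eta}\setminus\mathcal W_\eta)\le d^{-K}$. Summing over the $O(\log n)=O(d)$ dyadic scales between $\eta$ and $1$, we obtain
\begin{equation}\label{W}
\P(\mathcal W_\eta^c)\le d^{-K}\qquad\text{for every fixed }K .
\end{equation}
This completes the proof of (i). By \eqref{W}, Lemma \ref{conc} and \eqref{mv}, we also have
\begin{equation}\label{Sv}
|S_v-m|+|S_v-m_v|\prec\Psi .
\end{equation}

\section{Linearization in the number of edges: Proof of (ii)}

In this section $\eta=\eta_0$. Thus $\Psi\le2d^{-1/2}$, $z\to0$ and $\msc\to i$. Set
\[
Y_v=\log|z+S_v|-\log|z+m_v|-\frac1{\sqrt d}\sum_{j\in J_v}W_{vj}.
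\]
By \eqref{schur}, the difference $F(\eta_0)-e(\Gamma)/d-Y_v$ does not depend on the edges at $v$.

Order the vertices, and group the possible edges according to their larger endpoint. The groups are independent. We apply the Efron--Stein inequality, and note that enlarging the group of $v$ to all edges at $v$ can only increase the expected conditional variance. This gives
\begin{equation}\label{ES}
\Var\Bigl\{F(\eta_0)-\frac{e(\Gamma)}d\Bigr\}\le\sum_v\E Y_v^2 .
\end{equation}
Since $N/d=O(1/p)$, the first claim of (ii) follows from the next lemma.

\begin{lemma}
Uniformly in $v$, we have $\E Y_v^2=o(1/d)$.
\end{lemma}

\begin{proof}
Take $\delta=\eps/2$ and $K=10$, and keep the notation of the proof of Lemma \ref{conc}. Let $\mathcal H_v$ be the event that $\mathcal G_v$ holds and
\[
\frac1n\sum_{j\in J_v}|G^{(v)}_{jj}-\msc|\le d^{\delta-1/2}.
\]
It does not depend on the edges at $v$, and on it $z+m_v=i+o(1)$. Let $\mathcal E_v\subset\mathcal H_v$ be the event on which, in addition,
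\[
|S_v-m_v|\le d^{\delta-1/2},\qquad\Bigl|\frac1{\sqrt d}\sum_jW_{vj}g_j'\Bigr|\le\frac1d .
\]
By (i), \eqref{stable}, \eqref{excess}, \eqref{W} and \eqref{Sv}, we have $\P(\mathcal E_v^c)\le Cd^{-10}$.

On $\mathcal E_v$, Taylor's formula gives
\begin{equation}\label{taylor}
Y_v=\frac1{\sqrt d}\sum_{j\in J_v}W_{vj}\beta_j+\Re\frac{V_v}{z+m_v}+O(d^{2\delta-1}),\qquad
\beta_j=\Re\frac{(1-2p)g_j}{z+m_v}-1 .
\end{equation}
On $\mathcal H_v$ we have
\[
\frac1n\sum_j|g_j-\msc|^2\le\frac{2d^\delta}n\sum_j|g_j-\msc|\le Cd^{2\delta-1/2}\longrightarrow0,
\]
and $(1-2p)\msc/(z+m_v)=1+o(1)$. Hence $n^{-1}\sum_j\beta_j^2=o(1)$. The first term of \eqref{taylor} thus has conditional second moment $(nd)^{-1}\sum_j\beta_j^2=o(1/d)$ on $\mathcal H_v$.

By \eqref{offdiag}, the second term has conditional second moment at most $Cd^{\delta-1}n^{-\eps}=o(1/d)$. The square of the third term is also $o(1/d)$.

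Finally, $|z+S_v|$ and $|z+m_v|$ always lie between $n^{-1}$ and $n^3$, and the last sum in $Y_v$ has a bounded fourth moment. Therefore
\[
\E[Y_v^2;\mathcal E_v^c]\le Cd^{-10}\log^2n+Cd^{-5}=o(1/d).\qedhere
\]
\end{proof}

We turn to the mean. By (i), the spectral distribution of $W$ converges weakly in probability to the semicircle law $\varrho$. Since $\E\tr W^2\le N$, it follows that
\[
\frac1NF(s)\stackrel{\P}{\longrightarrow}\int\log|x-is|\,\varrho(\mathrm dx)
\]
for each fixed $s\in(0,1)$. Now apply (i) at the $O(\log n)$ points $2^k\eta_0\le1$, and use that $\Im m/\eta$ is decreasing. We find that $\Im m\le4$ on $[\eta_0,1]$ with probability $1-o(1)$, and then $0\le F(s)-F(\eta_0)\le4Ns$.

Letting $s\to0$, we get $F(\eta_0)/N\to\int\log|x|\,\varrho(\mathrm dx)=-1/2$ in probability. By the first claim of (ii), $\Var F(\eta_0)=O(1/p)=o(N^2)$. So the expectation has the same limit, and (ii) is proved.

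\section{The small scales: Proofs of (iii) and (iv)}

We start with (iii). There is nothing to prove unless $d>n^{1/4}$. In that case union bounds over vertices are allowed. Moreover, all variables below are bounded by a power of $n$, so estimates in the sense of $\prec$ carry over to moments. We use the second-moment form of the fluctuation averaging argument of \cite{EKYY}.

\begin{lemma}\label{FA}
If $d>n^{1/4}$, then $\E|m-\msc|\le n^\delta\Psi^2$ for every fixed $\delta>0$, uniformly in $\eta\in[\eta_*,\eta_0]$.
\end{lemma}

\begin{proof}
By Lemma \ref{apriori}, \eqref{stable} and \eqref{W}, all entries of $G^{(v)}$ are $\prec1$. Let $w\ne v$. Then \eqref{minor}, \eqref{ward} and Lemma \ref{deviation} give $G_{vw}\prec\Psi$. By (i) and \eqref{minor}, each of $G_{vv}$, $G_{ww}$ and $G^{(w)}_{vv}$ differs from $\msc$ by a quantity $\prec\Psi$. Let $S_v^{(w)}$ be the analogue of $S_v$ for the matrix $W^{(w)}$. Then
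\begin{equation}\label{Sdiff}
S_v-S_v^{(w)}=\frac1{G^{(w)}_{vv}}-\frac1{G_{vv}}=\frac{G_{vw}^2}{G_{vv}G_{ww}G^{(w)}_{vv}}\prec\Psi^2 .
\end{equation}

Put $Z_v=S_v-\E_vS_v=S_v-m_v$ and $Z_v^{(w)}=S_v^{(w)}-\E_vS_v^{(w)}$. Both are annihilated by $\E_v$, and $Z_v^{(w)}$ does not depend on the edges at $w$. Therefore
\[
\E Z_v\overline{Z_w}=\E\bigl(Z_v-Z_v^{(w)}\bigr)\overline{\bigl(Z_w-Z_w^{(v)}\bigr)} .
\]
By \eqref{Sdiff}, this is at most $n^\delta\Psi^4$ in modulus. By \eqref{Sv}, $\E|Z_v|^2\le n^\delta\Psi^2$. Since $\Psi^2\ge1/N$, we conclude that
\begin{equation}\label{avgZ}
\Bigl\|\frac1N\sum_vZ_v\Bigr\|_2\le2n^{\delta/2}\Psi^2 .
\end{equation}

Now expand $G_{vv}=-1/(z+S_v)$ around $S_v=m$ and average over $v$. By \eqref{mv} and \eqref{Sv}, outside an event of probability smaller than any power of $1/n$,
\[
\Bigl|m+\frac1{z+m}\Bigr|\le C\Bigl|\frac1N\sum_vZ_v\Bigr|+n^{\delta/2}\Psi^2 .
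\]
The lemma follows from \eqref{avgZ} and the first inequality in \eqref{stability}.
\end{proof}

Since $F'(\eta)=N\Im m$, Lemma \ref{FA} with $\delta=\eps/2$ bounds the expectation in (iii) by
\[
Cn^{1+\eps/2}\int_{\eta_*}^{\eta_0}\Bigl(\frac1d+\frac1{n\eta}\Bigr)\mathrm d\eta\le Cn^{3\eps/2}.
\]
As $p^{-1/2}\ge n^{2\eps}$, this proves (iii).

We now prove (iv). Take $\eta=\eta_1$, and let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $d^{-1/2}M$. By \eqref{rank} and interlacing, $\sum_kf(\lambda_k)$ differs from $\tr f(W-E_0I)$ by at most twice the total variation of $f$ on $[-n,n]$. Choosing $f(x)=\log|x-i\eta|$ and $f(x)=\eta^2/(x^2+\eta^2)$, we get
\[
\Bigl|\sum_k\log|\lambda_k-i\eta|-F(\eta)\Bigr|\le C\log n,\qquad
\sum_k\frac{\eta^2}{\lambda_k^2+\eta^2}\le N\eta\Im m+4 .
\]
By Proposition \ref{BR} and (i), on $\Omega_n$ and outside an event of probability $o(1)$, we have $\min_k|\lambda_k|\ge n^{-3}$ and $\Im m\le2$. For $0\le y\le n^6$ one has $\log(1+y)\le C(\log n)\,y/(1+y)$. Consequently,
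\[
0\le\sum_k\log|\lambda_k-i\eta|-\sum_k\log|\lambda_k|=\frac12\sum_k\log\Bigl(1+\frac{\eta^2}{\lambda_k^2}\Bigr)\le Cn\eta_1\log n .
\]
If $d\le n^{1/4}$, the right side is at most $Cn^{1/4+\eps}\log n$, whereas $p^{-1/2}\ge cn^{3/8}$. If $d>n^{1/4}$, it is $Cn^\eps\log n$, whereas $p^{-1/2}\ge n^{2\eps}$. This proves (iv).

\section{Perpendiculars in the dense range: Proof of (v)}

Here we consider model (B) with $n^{-1/100}\le p\le1/2$, so that $\P(\Omega_n)\to1$. We follow Girko's method, including the Berry--Esseen replacement of the last rows as in \cite{NV,BPZ}. What has to be added is the removal of the mean and a precise estimate for the diagonals of the projections.

Let $\xi_{ij}=(a_{ij}-p)/\sqrt q$ and $\alpha=\sqrt q/p$. Define vectors in $\mathbb R^{n+1}$ by
\[
\mathbf r_0=(1,\dots,1,-\alpha),\qquad\mathbf r_i=(\xi_{i1},\dots,\xi_{in},1),\quad1\le i\le n .
\]
By Schur's formula, their determinant has modulus $\alpha q^{-n/2}|\det A_n|$. For $i\ge1$ the coordinates of $\mathbf r_i$ are independent and bounded by $q^{-1/2}$, and $\E\mathbf r_i\mathbf r_i^T=I$.

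For $1\le\mu\le n$ let $P_\mu=(p_{jk}(\mu))$ be the projection onto the orthogonal complement of $\mathbf r_0,\dots,\mathbf r_{n-\mu}$. If these vectors are dependent, we use a $\mu$-dimensional subspace of the complement instead. Let $\mathcal F_\mu$ be the $\sigma$-algebra that they generate. With $\mathbf r=\mathbf r_{n-\mu+1}$, put
\[
\gamma_\mu^2=\mathbf r^TP_\mu\mathbf r,\qquad X_\mu=\frac{\gamma_\mu^2}\mu-1,\qquad Y_{j,\mu}=\frac{(P_\mu\mathbf r)_j^2}{p_{jj}(\mu)} ,
\]
where $Y_{j,\mu}=1$ if $p_{jj}(\mu)=0$. Multiplying the perpendiculars, we obtain
\begin{equation}\label{perp}
\log\det A_n^2=\log(n!\,q^n)+\log\Bigl(1+\frac n{\alpha^2}\Bigr)+\sum_{\mu=1}^n\log(1+X_\mu).
\end{equation}
Both $X_\mu$ and $Y_{j,\mu}-1$ have conditional mean zero given $\mathcal F_\mu$. The Hanson--Wright and Hoeffding inequalities give, for each fixed $r$,
\begin{equation}\label{HW}
\|X_\mu\|_r\le C_rq^{-1}\mu^{-1/2},\qquad\|Y_{j,\mu}\|_r\le C_rq^{-1}.
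\end{equation}
Set $\mu_0=\lfloor n^{1/10}\rfloor$ and $\omega=n^{1/1000}q^{-1}\le2n^{0.011}$.

\begin{lemma}\label{flat}
Let $h_j(\mu)=(n+1)p_{jj}(\mu)/\mu$. With probability $1-o(1)$, for all $j$ and all $\mu_0\le\mu\le n$,
\[
|X_\mu|\le\omega\mu^{-1/2},\qquad|h_j(\mu)-1|\le\mu^{-1/4}.
\]
\end{lemma}

\begin{proof}
By \eqref{HW}, Burkholder's inequality and a union bound, with probability $1-o(1)$ we have, for all $j$ and $\mu$,
\[
|X_\mu|\le\omega\mu^{-1/2},\qquad Y_{j,\mu}\le\omega,\qquad\Bigl|\sum_{\nu=\mu+1}^n\frac{Y_{j,\nu}-1}\nu\Bigr|\le\omega\mu^{-1/2}.
\]
On this event $\gamma_\mu>0$ for $\mu>\mu_0$, and $P_{\mu-1}=P_\mu-\gamma_\mu^{-2}P_\mu\mathbf r\mathbf r^TP_\mu$. Hence
\[
\log\frac{h_j(\mu-1)}{h_j(\mu)}=\log\Bigl(1-\frac{Y_{j,\mu}}{\mu(1+X_\mu)}\Bigr)-\log\Bigl(1-\frac1\mu\Bigr)
=-\frac{Y_{j,\mu}-1}\mu+O(\omega^2\mu^{-3/2}).
\]
Since $h_j(n)=1+O(\alpha^2/n)$, summation gives $\log h_j(\mu)=O(\omega^2\mu^{-1/2})$. It remains to note that $\omega^2=o(\mu_0^{1/4})$.
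\end{proof}

Let $\tau=\E\xi_{11}^4-1=1/p+O(1)$. Dropping the argument $\mu$, a direct computation gives
\[
\mu^2\,\E\{X_\mu^2\mid\mathcal F_\mu\}=2\mu-2\sum_{j\le n+1}p_{jj}^2+\tau\sum_{j\le n}p_{jj}^2+4\,\E\xi_{11}^3\sum_{j\le n}p_{jj}\,p_{j,n+1}.
\]
Recall that $\sum_jh_j=n+1$. On the event of Lemma \ref{flat}, both sums of squares therefore equal $\mu^2n^{-1}(1+O(\mu^{-1/2}))$. By the Cauchy--Schwarz inequality and $\sum_jp_{j,n+1}^2=p_{n+1,n+1}$, the last sum is $O(\mu^{3/2}/n)$. Also $|\E\xi_{11}^3|\le q^{-1/2}$. Thus
\[
\sum_{\mu>\mu_0}\E\{X_\mu^2\mid\mathcal F_\mu\}=s_n^2+o_\P(1),\qquad s_n^2=2\log\frac n{\mu_0}+\tau-2 .
\]

By \eqref{HW}, $\sum_{\mu>\mu_0}\E X_\mu^4\le Cq^{-4}/\mu_0\to0$. This has two consequences. First, $\sum_{\mu>\mu_0}X_\mu^2=s_n^2+o_\P(1)$. Second, the martingale central limit theorem \cite[Corollary 3.1]{HH} applies to $s_n^{-1}\sum_{\mu>\mu_0}X_\mu$. Moreover, on the event of Lemma \ref{flat}, $\sum_{\mu>\mu_0}|X_\mu|^3\le C\omega^3\mu_0^{-1/2}\to0$. Expanding the logarithm, we arrive at
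\begin{equation}\label{first}
\frac1{s_n}\Bigl(\sum_{\mu>\mu_0}\log(1+X_\mu)+\frac{s_n^2}2\Bigr)\stackrel{d}{\longrightarrow}N(0,1).
\end{equation}

It remains to treat the last $\mu_0$ rows. Condition on $\mathcal F_{\mu_0}$, and assume that $\mathbf r_0,\dots,\mathbf r_{n-\mu_0}$ are linearly independent and that $\max_jp_{jj}(\mu_0)\le2\mu_0/n$. By Lemma \ref{flat} this holds with probability $1-o(1)$. We replace the last rows, one at a time, by standard Gaussian vectors in $\mathbb R^{n+1}$.

As a function of the row $\mathbf r$ being replaced, the determinant is a multiple of $\mathbf u^T\mathbf r$, where $\mathbf u$ is a unit vector orthogonal to all other rows. This vector lies in the range of $P_{\mu_0}$, so $\max_ju_j^2\le2\mu_0/n$. By the Berry--Esseen theorem, $\mathbf u^T\mathbf r$ is within Kolmogorov distance $Cq^{-1/2}(\mu_0/n)^{1/2}$ of $N(0,1)$. All replacements together thus change the law of the determinant by at most $Cq^{-1/2}\mu_0^{3/2}n^{-1/2}=o(1)$ in this distance.

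After the replacement, the variables $\gamma_\mu^2$ with $\mu\le\mu_0$ are independent $\chi^2_\mu$ variables, independent of $\mathcal F_{\mu_0}$. By the Gaussian case of \eqref{girko}, $\sum_{\mu\le\mu_0}\log(1+X_\mu)$ is asymptotically normal with mean $-\log\mu_0$ and variance $2\log\mu_0$. Combining this with \eqref{perp} and \eqref{first}, we see that $\log\det A_n^2$ is asymptotically normal with variance $2\log n+1/p$ and mean
\[
\log(n!\,q^n)+\log\Bigl(1+\frac n{\alpha^2}\Bigr)-\log n-\frac1{2p}+O(1)=\log(n!\,q^n)-\frac1{2p}+\log p+O(1).
\]
The term $\log p+O(1)$ is negligible in comparison with $(\log n+1/p)^{1/2}$. By Stirling's formula, the explicit $b_n$ satisfies \eqref{bn}. This proves (v) and completes the proof of the theorems.

\section*{Appendix A}

We prove Lemma \ref{smallball}. The Gaussian linearization of the quadratic form is in the spirit of Esseen's inequality; a related device was used for heavy-tailed matrices by Bordenave and Guionnet \cite{BG}.

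Let $\zeta=(2Q/t)^{1/2}g$, where $g$ is a standard Gaussian vector independent of $x$. Averaging $e^{i\zeta^Tx}$ over $g$ gives $\exp(-x^TQx/t)$. For real $s$,
\[
|\E e^{isx_j}|^2=1-2q(1-\cos s)\le\exp\bigl(-2q(1-\cos s)\bigr).
\]
Therefore
\[
\P\{x^TQx\le t\}\le e\,\E\exp(-x^TQx/t)\le e\,\E\exp(-dY^2),
\]
where
\[
Y=\Bigl(\frac1n\sum_j(1-\cos\zeta_j)\Bigr)^{1/2}=\Bigl(\frac2n\sum_j\sin^2\frac{\zeta_j}2\Bigr)^{1/2}.
\]
We have $\E Y^2=\theta$, where $\theta=\theta(t)$. The second expression shows that $Y$ is a Lipschitz function of $g$ with constant $L=(n\eta t)^{-1/2}$. By the Gaussian Poincar\'e inequality, $\E Y\ge\sqrt\theta-L$. Gaussian concentration and the inequality $(s-1)_+^2\ge s^2/2-1$, valid for $s\ge0$, now give
\[
\P\{Y\le(1-\kappa)\sqrt\theta\}\le\exp\Bigl(-\frac12\Bigl(\frac{\kappa\sqrt\theta}L-1\Bigr)_+^2\Bigr)\le\exp\Bigl(\frac12-\frac{\kappa^2n\eta t\theta}4\Bigr).
\]
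Outside this event, $\exp(-dY^2)\le\exp(-(1-\kappa)^2d\theta)$. Since $e^{3/2}<5$, the lemma follows. \qed

\section*{Appendix B}

We prove Lemma \ref{deviation}. Since $\E|X_j|^r\le d^{1-r/2}/n$, Rosenthal's inequality gives
\[
\E\Bigl|\sum_jb_jX_j\Bigr|^r\le C_r\Bigl(\frac1n\sum_j|b_j|^2\Bigr)^{r/2}+\frac{C_r\,d^{1-r/2}}n\sum_j|b_j|^r .
\]
Both terms are at most $C_r[b]^r$, which is the first claim. By Jensen's inequality, $|J|\le n$ and $d\ge1$, both terms are also at most $C_rn^{-1}\sum_j|b_j|^r$.

For the second claim, let $(X_k')$ be an independent copy of $(X_k)$, and put $b_j=\sum_{k\ne j}B_{jk}X_k'$. By decoupling \cite[Theorem 3.1.1]{PG}, it suffices to bound $\|\sum_jb_jX_j\|_r$. Conditioning on $(X_k')$ and using the last observation, we get
\[
\E\Bigl|\sum_jb_jX_j\Bigr|^r\le C_r\max_j\E|b_j|^r .
\]
By the first claim, the right side is at most $C_r\max_j[B_j]^r$. \qed

\end{document}
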